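\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Optimal compensated regularity of unit vector fields in every dimension, and the Oseen--Frank energy with vanishing bend constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

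\begin{document}
\maketitle

\begin{abstract}
Let $u\colon\Omega\subset\R^n\to\Sp^{n-1}$ be an $H^1$ map. For all $n\ge2$ and $1<p<\infty$, we show that the $L^p$ norm of its derivatives in the directions orthogonal to $u$ controls $u$ in $B^{1/2}_{2p,\infty,\loc}$. The exponents $1/2$ and $2p$ are optimal. For $n=p=2$ the hypothesis is a bound on the divergence, from which Bronsard, Golovaty, Lamy and Sternberg obtained $B^{1/2}_{3,\infty,\loc}$. In the plane, the estimate extends to the boundary without boundary conditions exactly when $p<2$, which answers a question of theirs. In dimension three, it shows that splay and twist control half a derivative of a nematic director. We deduce the $\Gamma$-limit of the Oseen--Frank energy as the bend constant vanishes, provided the splay constant is at least the twist constant. Vortex lines survive in this limit, at a finite cost per unit length.
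\end{abstract}

\section{Introduction}

Given a smooth bounded open set $\Omega\subset\R^3$, constants $K_1,K_2>0$ and a small parameter $\e>0$, consider the functional
\begin{align}\label{eq:E}
E_\e(u)=\int_\Omega K_1(\dv u)^2+K_2(u\cdot\curl u)^2+\e|u\times\curl u|^2\,dx
\end{align}
on $H^1(\Omega;\Sp^2)$. Its three terms are the splay, twist and bend energies of the Oseen--Frank theory. A small bend constant is expected in nematics made of bent molecules \cite{Doz}.

Planar maps have no twist, and for them the limit $\e\to0$ was studied by Bronsard, Golovaty, Lamy and Sternberg \cite{BGLS}. They discovered that the constraint $|u|=1$ turns an $L^2$ bound on $\dv u$ into a bound in $B^{1/2}_{3,\infty,\loc}$. They also built recovery sequences under an assumption slightly stronger than $B^{1/2}_{4,\infty}$, and showed that a vortex is not a bounded energy limit. Their estimate is applied in \cite{BMMPS} to limits of a Ginzburg--Landau model. These works rest on the entropies and kinetic formulation of the planar eikonal equation \cite{DKMO,JP,GL}. The higher-dimensional kinetic formulation of \cite{BI} concerns curl-free fields and differs from the one used below.

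Three questions arise. What is the best integrability exponent? Does the estimate reach the boundary? Does the compensation persist for the three-dimensional energy \eqref{eq:E}, and with which limit functional? We now state our answers.

\subsection{Compensated regularity: interior estimate}

Let $n\ge2$, $\Sp=\Sp^{n-1}$, $P_a=I-a\otimes a$ and $D^hu=u(\cdot+h)-u$. For $u\in W^{1,1}(\Omega;\Sp)$ set
\begin{align*}
G_u=\nabla u\,P_u,\qquad A_u=\sym G_u .
\end{align*}
Thus $G_u$ omits the derivative of $u$ along itself, and $A_u$ is the second fundamental form of the hyperplane field $u^\perp$ \cite{Rei}. If $n=2$, then $|G_u|=|A_u|=|\dv u|$. For $u\in H^1(\Omega;\Sp)$, the null Lagrangian $\sigma(u)=(\dv u)^2-\tr((\nabla u)^2)$, see \cite{HKL86}, satisfies
\begin{align}\label{eq:sigma}
\sigma(u)=\dv\big(2u\dv u-\dv(u\otimes u)\big)=(\tr A_u)^2+|G_u|^2-2|A_u|^2 .
\end{align}
If $n=3$, we have in addition
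\begin{align}\label{eq:3D}
|G_u|^2=|A_u|^2+\tfrac12(u\cdot\curl u)^2=(\dv u)^2+(u\cdot\curl u)^2-\sigma(u).
\end{align}

To include limits of Sobolev maps, let $\X^p(\Omega)$ be the set of measurable $u\colon\Omega\to\Sp$ for which there is a symmetric matrix field $A\in L^p(\Omega)$ with $Au=0$ and
\begin{align}\label{eq:kin}
\dv\int_{\Sp}g(\xi)\,\xi\,\one_{u\cdot\xi>0}\,d\xi=\int_{\Sp\cap u^\perp}g(\xi)\,A\xi\cdot\xi\,d\mathcal H^{n-2}(\xi)\qquad\forall g\in C^0(\Sp).
\end{align}
We check in \S\ref{ss:kin} that $A$ is unique and equals $A_u$ for Sobolev maps, so we keep the notation $A_u$. For $n=2$, \eqref{eq:kin} is the kinetic formulation of \cite{BGLS}.

\begin{theorem}\label{t:reg}
Let $n\ge2$, $1<p<\infty$, and let $\Omega'\Subset\Omega\subset\R^n$ be bounded open sets. There is $C=C(p,\Omega',\Omega)$ such that every $u\in H^1(\Omega;\Sp^{n-1})$ satisfies
\begin{align}\label{eq:reg}
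\|D^hu\|_{L^{2p}(\Omega'\cap(\Omega'-h))}\le C\big(1+\|G_u\|_{L^p(\Omega)}\big)^{\frac12}|h|^{\frac12}\qquad\forall h\in\R^n .
\end{align}
If $p\le2$, this holds for every $u\in\X^p(\Omega)$, with $A_u$ in place of $G_u$.
\end{theorem}

For $n=p=2$, this raises the exponent of \cite[Theorems 1.1 and 2.3]{BGLS} from $3$ to $4$ under the same hypotheses. Neither $1/2$ nor $2p$ can be increased. For $n\ge3$ and $p=2$, the space $B^{1/2}_{4,\infty}$ cannot even be replaced by $B^{1/2}_{4,r}$ with $r<\infty$; see Appendix~\ref{a:ex}. Testing \eqref{eq:3D} and \eqref{eq:sigma} with a cutoff, we obtain the following consequence.

\begin{corollary}
If $n=3$, every $u\in H^1(\Omega;\Sp^2)$ satisfies
\begin{align*}
\int_{\Omega'\cap(\Omega'-h)}|D^hu|^4\,dx\le C|h|^2\Big(1+\int_\Omega(\dv u)^2+(u\cdot\curl u)^2\,dx\Big).
\end{align*}
\end{corollary}

Both terms are needed: $(\cos jx_3,\sin jx_3,0)$ has no splay, and planar maps have no twist.

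\subsection{Estimate up to the boundary}

It is asked in \cite[\S1.2]{BGLS} whether the planar $B^{1/2}_{3,\infty}$ estimate holds in all of $\Omega$ when no boundary condition is imposed. The case $p=3/2$ of the next result shows that it does.

\begin{theorem}\label{t:bdry}
Let $\Omega\subset\R^2$ be smooth and bounded, and $1<p<2$. Then \eqref{eq:reg} holds with $\Omega'=\Omega$ for all $u\in H^1(\Omega;\Sp^1)$. For every $p\ge2$ this statement is false.
\end{theorem}

We do not know whether the positive part extends to $n\ge3$.

\subsection{Recovery sequences and the $\Gamma$-limit}

We return to \eqref{eq:E}, with Dirichlet data. Fix a bounded open set $U\supset\overline\Omega$ and $u_0\in H^1(U;\Sp^2)$. Every map on $\Omega$ is extended by $u_0$, and we set $E_\e(u)=+\infty$ unless $u\in H^1(U;\Sp^2)$. Define
\begin{align*}
E_0(u)=\int_\Omega Q(A_u)+2K_2\,\sigma(u_0)\,dx,\qquad Q(A)=(K_1-2K_2)(\tr A)^2+2K_2|A|^2,
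\end{align*}
if $u\in\X^2(U)$, and $E_0(u)=+\infty$ otherwise. For $u\in H^1(U;\Sp^2)$ we have $\int_\Omega\sigma(u)=\int_\Omega\sigma(u_0)$, so \eqref{eq:3D} gives
\begin{align}\label{eq:E0H1}
E_0(u)=\int_\Omega K_1(\dv u)^2+K_2(u\cdot\curl u)^2\,dx .
\end{align}

\begin{theorem}\label{t:gamma}
Let $K_1,K_2>0$. Sequences with $E_\e(u_\e)\le C$ are bounded in $B^{1/2}_{4,\infty}(\Omega)$, and their limits as $\e\to0$ are exactly the maps with $E_0(u)<\infty$. Each such $u$ is the $L^2$ limit of maps $u_\e$ with $E_\e(u_\e)\to E_0(u)$. If $K_1\ge K_2$, then $E_\e$ $\Gamma$-converges to $E_0$ in $L^2(\Omega)$.
\end{theorem}

Formula \eqref{eq:E0H1} fails for general limits. A straight vortex segment has finite energy, and adds to it $4\pi K_2$ per unit length. The threshold $K_1\ge K_2$ is sharp: whenever $K_1<K_2$, there are boundary data for which $E_0$ is not the $\Gamma$-limit. Both facts are proved in Appendix~\ref{a:ex}. We do not compute the limit energy for $K_1<K_2$.

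\subsection{Plan of the article}

Theorem~\ref{t:reg} is proved in \S\ref{s:reg} for $p\le2$ and in \S\ref{s:zero} for $p>2$. Theorems~\ref{t:bdry} and~\ref{t:gamma} are proved in \S\ref{s:bdry} and \S\ref{s:rec}. Appendix~\ref{a:ex} collects the examples.

We write $u_\ell$ for the convolution of $u$ with a standard mollifier supported in $B_\ell$. Unless otherwise stated, constants in $\lesssim$ depend on the dimension, the exponents, and the fixed domains and cutoffs.

\section{Compensated regularity}\label{s:reg}

The proof has three ingredients.
\begin{itemize}
\item The normalized projection of $u$ onto almost every plane solves the planar kinetic equation, and hence a compensation identity (\S\ref{ss:kin}, \S\ref{ss:id}).
\item The source of that equation blows up when the plane is orthogonal to $u$. The average over all planes can still be estimated for \emph{sixth} powers of increments. This bounds the set where $u$ has large oscillations (\S\ref{ss:large}).
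\item Outside that set we use only planes adapted to $u_\ell$. This gives a recursion between scales for the sharp power (\S\ref{ss:small}).
\end{itemize}

\subsection{Kinetic formulation and planar sections}\label{ss:kin}

The function $\psi_g(a)=\int_\Sp g(\xi)(a\cdot\xi)_+\,d\xi$ is $C^2$ away from $0$, and $\nabla^2\psi_g(a)=\int_{\Sp\cap a^\perp}g\,\xi\otimes\xi\,d\mathcal H^{n-2}$ for $a\in\Sp$. So \eqref{eq:kin} reads
\begin{align*}
\dv\big[\nabla\psi_g(u)\big]=\nabla^2\psi_g(u):A .
\end{align*}
For $u\in W^{1,1}$ and $A=A_u$, this is the chain rule. Quadratic polynomials $g$ produce all the functions $\psi_g(a)=\mathsf Ma\cdot a/(2|a|)$ with $\mathsf M$ symmetric, because $\int_\Sp\xi\otimes\xi\,(a\cdot\xi)_+\,d\xi=c_n(I+a\otimes a)$ on $\Sp$. Hence
\begin{align}\label{eq:quad}
\dv\big(\mathsf Mu-\tfrac12(\mathsf Mu\cdot u)u\big)=\mathsf M:A-\tfrac12(\mathsf Mu\cdot u)\tr A .
\end{align}
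Taking $\mathsf M=I$ gives $\tr A=\dv u$, and then \eqref{eq:quad} determines $A$.

We record two stability properties. If $u_j\to u$ a.e.\ and $A_{u_j}$ is bounded in $L^p$, then $u\in\X^p$ and $A_{u_j}\rightharpoonup A_u$. If $u\in H^1$, $\Psi$ is a smooth diffeomorphism and $\Psi^*u=\nabla\Psi^Tu(\Psi)/|\nabla\Psi^Tu(\Psi)|$, then
\begin{align}\label{eq:pull}
A_{\Psi^*u}\,\xi\cdot\xi=\frac{A_u(\Psi)\nabla\Psi\xi\cdot\nabla\Psi\xi+u(\Psi)\cdot\nabla^2\Psi(\xi,\xi)}{|\nabla\Psi^Tu(\Psi)|}\qquad\text{for }\xi\perp\Psi^*u .
\end{align}

Let $\E$ be the invariant average over orthonormal pairs $(e_1,e_2)$, which we call frames. Given a frame and $u\in\X^p(\Omega)$ with $A=A_u$, define
\begin{align*}
&u\cdot e_1+i\,u\cdot e_2=\tau e^{i\theta},\quad\tau\ge0,\qquad w=\cos\theta\,e_1+\sin\theta\,e_2,\\
&\xi_s=-\sin s\,e_1+\cos s\,e_2,\qquad X_s(\theta)=\tfrac12\sign(\sin(\theta-s))\,\xi_s,\qquad f=\frac{A\xi_\theta\cdot\xi_\theta}{\tau}.
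\end{align*}
At each point, the frames with $\tau<t$ have probability $\lesssim t^2$. In particular $\E|f|\lesssim|A|$. The field $X_s$ is $\pi$-periodic in $s$, and for $\pi$-periodic $b$ we have
\begin{align}\label{eq:dX}
\frac d{d\theta}\int_0^\pi b(s)X_s(\theta)\,ds=b(\theta)\xi_\theta,\qquad\int_0^\pi X_s(\theta)\,ds=w .
\end{align}

\begin{lemma}\label{l:slice}
For almost every frame and every continuous $\pi$-periodic $b$,
\begin{align*}
\dv\int_0^\pi b(s)X_s(\theta)\,ds=b(\theta)f\qquad\text{in }\mathcal D'(\Omega).
\end{align*}
\end{lemma}

\begin{proof}
Let $m$ be a continuous function of the frame. Regard $\theta,\tau$ as functions of the value $a$ of $u$, so that $X_s(\theta)=\frac12\sign(a\cdot\xi_s)\xi_s$ and $\nabla_a\theta=\xi_\theta/\tau$. Each $\xi_s$ is uniformly distributed on $\Sp$. Conditioning on it gives
\begin{align*}
\E\Big[m\int_0^\pi bX_s(\theta)\,ds\Big]=\nabla\psi_g(a)+\text{const}
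\end{align*}
for some continuous $g$. The inner integral is a $W^{1,1}_\loc$ function of $a\in\R^n$, so \eqref{eq:dX} yields $\nabla^2\psi_g(a)=\E[m\,b(\theta)\xi_\theta\otimes\xi_\theta/\tau]$. This holds for every $a\in\Sp$, since both sides are continuous. By \eqref{eq:kin}, the claimed identity holds after averaging against any $m$. We conclude by using countable dense families of test functions and of functions $b$.
\end{proof}

Given $h>0$, a superscript $h$ denotes translation by $he_1$. We set $\alpha=\theta$ and $\beta=\theta^h$, choosing representatives such that $\gamma=\beta-\alpha\in(-\pi,\pi]$. For fixed $e_1$, the average over $e_2$ satisfies
\begin{align}\label{eq:lower}
|D^{he_1}u|\lesssim\E_{e_2}|\gamma| .
\end{align}
Indeed, $2|\gamma|$ is the measure of the $s\in(0,2\pi)$ for which $u\cdot\xi_s$ and $u^h\cdot\xi_s$ have opposite signs. When $s$ and $e_2$ are uniform, the law of $\xi_s$ has a density bounded below on $\Sp$, and \eqref{eq:lower} follows.

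\subsection{A compensation identity}\label{ss:id}

The next identity is a form of those in \cite{GP,GL,BGLS}. Weights $\varphi$ of power type were used in \cite{LP}. We need to isolate its lower order part exactly. For $q>2$ let
\begin{align*}
&\varphi(r)=|\sin r|^{q-4}\sin r\cos r,&&\Delta(\gamma)=\frac1{q-1}\int_0^{|\gamma|}\sin^{q-1}r\,dr,\\
&L(\alpha,\beta)=\int_\alpha^\beta\varphi(t-\alpha)\cos t\,dt,&&\mathcal R=\int_\alpha^\beta L(s,\beta)\,\xi_s\,ds .
\end{align*}
Since $\varphi$ is odd, integrable, and $O(|r|^{q-3})$ near $0$, we have
\begin{align}\label{eq:sizes}
\Delta\approx|\gamma|^q,\qquad|L|\lesssim|\gamma|^{q-2},\qquad|\mathcal R|+|L(\alpha,\beta)-L(\beta,\alpha)|\lesssim|\gamma|^{q-1}.
\end{align}
For continuous $2\pi$-periodic $b$, set
\begin{align*}
J[b]=\dv\int_\alpha^\beta b(s)\xi_s\,ds-b(\beta)f^h+b(\alpha)f .
\end{align*}
By Lemma~\ref{l:slice} and \eqref{eq:dX}, $J[b]=0$ whenever $b$ is $\pi$-periodic.

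\begin{lemma}\label{l:id}
There is a constant $c_q$ such that, for almost every frame and in the sense of distributions in $(x,h)$,
\begin{align}\label{eq:id}
\partial_h\Delta(\gamma)=\dv\mathcal R+L(\alpha,\beta)f-L(\beta,\alpha)f^h-c_qJ[\cos].
\end{align}
\end{lemma}

\begin{proof}
Bounded fields $X,Y$ with values in $\mathrm{span}(e_1,e_2)$ and integrable divergences satisfy
\begin{align}\label{eq:divcurl}
\partial_h(X\wedge Y^h)=\dv(XY_2^h)-Y_2^h\dv X-X_2\dv Y^h,
\end{align}
as one checks after mollification. With all integrals over $(0,\pi)$, put
\begin{align*}
&\mathcal B=\iint\varphi(t-s)X_s(\alpha)\wedge X_t(\beta)\,ds\,dt,\qquad\Lambda(\alpha,\beta)=\int\varphi(t-\alpha)X_t(\beta)\cdot e_2\,dt,\\
&\mathcal F=\iint\varphi(t-s)X_s(\alpha)\,(X_t(\beta)\cdot e_2)\,ds\,dt .
\end{align*}
If $\varphi$ is replaced by an odd $\pi$-periodic trigonometric polynomial, then $\varphi(t-s)$ is a finite sum of products. So \eqref{eq:divcurl} and Lemma~\ref{l:slice} give
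\begin{align}\label{eq:raw}
\partial_h\mathcal B=\dv\mathcal F-\Lambda(\alpha,\beta)f+\Lambda(\beta,\alpha)f^h .
\end{align}
When such polynomials converge to $\varphi$ in $L^1$, the functions $\mathcal B,\mathcal F,\Lambda$ converge uniformly. Hence \eqref{eq:raw} holds for $\varphi$.

We compute these functions using \eqref{eq:dX}. First, $\mathcal B$ is an even function of $\gamma$ with $-\mathcal B''=\varphi(\gamma)\sin\gamma$, so $\mathcal B=\mathcal B(0)-\Delta$. Next, $\int_0^\pi\varphi\sin=0$ gives $\Lambda(\alpha,\alpha)=-c_q\cos\alpha$ with $c_q=\frac12\int_0^\pi\varphi\cos$. Therefore $\Lambda(\alpha,\beta)=-c_q\cos\alpha+L(\alpha,\beta)$. Finally $\partial_\alpha\mathcal F=\Lambda(\alpha,\beta)\xi_\alpha$, and $\mathcal F=\frac12\mathcal B(0)e_1$ when $\alpha=\beta$, since $\varphi$ is odd. Thus
\begin{align*}
\mathcal F=\tfrac12\mathcal B(0)e_1+c_q\int_\alpha^\beta\cos s\,\xi_s\,ds-\mathcal R .
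\end{align*}
Substitution in \eqref{eq:raw} gives \eqref{eq:id}.
\end{proof}

\subsection{Estimating large oscillations}\label{ss:large}

Fix $\kappa=1/16$ and let $Z_\ell=\{|u-u_\ell|>\kappa\}$.

\begin{proposition}\label{p:large}
Let $1<p\le2$, $u\in\X^p(\Omega)$, $N=1+\|A_u\|_{L^p(\Omega)}$ and $\omega\Subset\Omega$. Then $|Z_\ell\cap\omega|\lesssim(N\ell)^p$ for $\ell\le\ell_0(\omega,\Omega)$.
\end{proposition}

\begin{proof}
We first note that every function $\Gamma\ge0$ of the frame satisfies
\begin{align}\label{eq:sixth}
\E[\Gamma^4/\tau]\lesssim(\E\Gamma^6)^{1/2}\qquad\text{if }\Gamma\le\pi .
\end{align}
Indeed, the frames with $\tau<t$ contribute $\lesssim t$. By H\"older's inequality the others contribute at most $(\E\Gamma^6)^{2/3}(\E[\tau^{-3}\one_{\tau\ge t}])^{1/3}\lesssim(\E\Gamma^6)^{2/3}t^{-1/3}$. Take $t=(\E\Gamma^6)^{1/2}$.

We test \eqref{eq:id}, with $q=6$, against $\eta=\zeta^2$, where $\zeta\in C_c^\infty(\Omega;[0,1])$ equals $1$ on $\omega$. Let $Y(h)=\E\int\eta\Delta(\gamma)\,dx$. To estimate $J[\cos]$, write
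\begin{align*}
\int_\alpha^\beta\cos s\,\xi_s\,ds=\tfrac14D^{he_1}(\cos2\theta\,e_1+\sin2\theta\,e_2)+\tfrac\gamma2e_2,\qquad\gamma=w\wedge w^h+O(|\gamma|^3).
\end{align*}
Since $\dv w=f$, integrating \eqref{eq:divcurl} with $X=Y=w$ gives $|\int\partial_2\eta\;w\wedge w^h|\lesssim h(1+\|f\|_{L^1})$. In the two terms of $J[\cos]$ which are finite differences, we move the difference onto the test function. We obtain
\begin{align*}
|\langle J[\cos],\eta\rangle|+|\langle\dv\mathcal R,\eta\rangle|\lesssim h(1+\|f\|_{L^1})+\int\zeta|\gamma|^3\,dx,
\end{align*}
and the average of the right-hand side is $\lesssim hN+Y^{1/2}$.

For the source term, apply \eqref{eq:sixth} to $\Gamma=\eta^{1/6}|\gamma|$. Since $p'\ge2$ and $\Gamma$ is bounded,
\begin{align*}
\E\int\eta|\gamma|^4|f|\,dx\lesssim\int|A|\,(\E\Gamma^6)^{1/2}\,dx\lesssim NY^{1/p'} .
\end{align*}
The term with $f^h$ is treated in the same way, using $\Gamma(x-he_1)$. As $Y^{1/2}\lesssim Y^{1/p'}$, the function $\overline Y(h)=\sup_{(0,h]}Y$ satisfies $\overline Y\lesssim hN\overline Y^{1/p'}+h^2N$. Hence $\overline Y\lesssim(Nh)^p$. By \eqref{eq:lower} and Jensen's inequality, $\int_\omega|u-u_\ell|^6\lesssim\overline Y(\ell)$, and the claim follows.
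\end{proof}

\subsection{Estimating small oscillations}\label{ss:small}

Let $1<p<\infty$, $q=2p$, $u\in\X^p(\Omega)$ and $0<\delta\le\ell$. Let $\zeta\colon\Omega\to[0,1]$ be Lipschitz, with $\dist(\supp\zeta,\partial\Omega)>3\ell$. Set $\bar\zeta(x)=\sup_{B_\delta(x)}\zeta$, $Z=Z_\ell$, and
\begin{align*}
&M(r)=\sup_{|z|\le r}\|D^z(\zeta u)\|_{L^q}+r\|\nabla\zeta\|_{L^q},&&W=\|\bar\zeta\one_Z\|_{L^q},\\
&S=\sup_{|z|\le\delta}\big\||D^zA|+d_z|A|\big\|_{L^p(\supp\bar\zeta)},&&d_z=|D^zu|+\one_Z+\one_Z(\cdot+z).
\end{align*}
The function $M$ is nondecreasing and subadditive, and $\|\zeta D^zu\|_{L^q}\le M(|z|)$ for $|z|\le\ell$.

\begin{lemma}\label{l:small}
There is $C_0\ge1$, depending only on $n$ and $p$, such that
\begin{align}\label{eq:rec}
M(\delta)\le C_0\Big(\frac\delta\ell M(\ell)+(\delta S)^{1/2}+W\Big).
\end{align}
\end{lemma}

\begin{proof}
All constants in this proof depend only on $n,p$. Since $M$ is monotone, we may assume $\delta/\ell$ so small that $u_\ell$ varies by at most $\kappa$ over distances $\le\delta$. Fix a Lipschitz $m\colon\R\to[0,1]$ which vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. We test \eqref{eq:id} against
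\begin{align*}
\eta=\zeta^q\,m(u_\ell\cdot e_1).
\end{align*}
Choose a continuous $\pi$-periodic $b$ equal to $\cos$ on $\{\cos\ge\frac18\}$, and replace $J[\cos]$ by the equal distribution $J[\cos-b]$.

Let $z=he_1$ with $h\le\delta$, and let $\eta(x)\ne0$. At each of the points $x,x+z$ which is not in $Z$, we have $u\cdot e_1\ge\frac18$. There $\tau\ge\frac18$, $\cos\theta\ge\frac18$ and $|f|\lesssim|A|$. If neither point is in $Z$, then $\cos-b$ vanishes between $\alpha$ and $\beta$, and
\begin{align*}
|\gamma|\lesssim|D^zu|,\qquad|D^zf|\lesssim|D^zA|+|D^zu||A| .
\end{align*}
If one of them is in $Z$, then $d_z\ge1$, and we only use that the fluxes and the coefficients of $f,f^h$ are bounded. With \eqref{eq:sizes} this gives
\begin{align*}
\frac d{dh}\int\eta\Delta(\gamma)\lesssim\int|\nabla\eta|d_z^{q-1}+\int\zeta^qd_z^{q-2}\big(|D^zA|+d_z|A|\big)+\int_Z\bar\zeta^q|f| .
\end{align*}
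Put $H=M(\delta)+W$, so that $\|\zeta d_z\|_{L^q}\lesssim H$. We have $|\nabla\eta|\lesssim\zeta^{q-1}(|\nabla\zeta|+\zeta|\nabla u_\ell|)$, and the last factor has $L^q$ norm $\lesssim M(\ell)/\ell$. Using H\"older's inequality and $\E|f|\lesssim|A|$, we find for all $h\le\delta$
\begin{align*}
\E\int\eta\Delta(\gamma)\lesssim\mathcal I:=\frac\delta\ell M(\ell)H^{q-1}+\delta SH^{q-2}.
\end{align*}
Since $\eta$ does not depend on $e_2$, \eqref{eq:lower} implies
\begin{align*}
\delta^{-n}\int\zeta(x)^q\int_{\mathcal C(x)}|u(y)-u(x)|^q\,dy\,dx\lesssim\mathcal I,
\end{align*}
where $\mathcal C(x)=\{y\in B_\delta(x):u_\ell(x)\cdot(y-x)\ge\frac12|y-x|\}$.

If $x\notin Z$, then $|u_\ell(x)|\ge1-\kappa$. For a small $c>0$ and any $|z|\le c\delta$, both $\mathcal C(x)$ and $\mathcal C(x+z)$ then contain $B_{c\delta}(x+\frac\delta2u_\ell(x))$. Comparing $u(x)$ and $u(x+z)$ with the values of $u$ in that ball, we get $\int_{Z^c}\min(\zeta,\zeta(\cdot+z))^q|D^zu|^q\lesssim\mathcal I$. Therefore
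\begin{align*}
M(c\delta)\lesssim\mathcal I^{1/q}+W+\delta\|\nabla\zeta\|_{L^q}.
\end{align*}
By subadditivity, $H\lesssim\mathcal I^{1/q}+W+\frac\delta\ell M(\ell)$. Young's inequality absorbs the powers of $H$ in $\mathcal I$ and gives \eqref{eq:rec}.
\end{proof}

\subsection{Proof of the regularity estimate for $p\le2$}\label{ss:proof}

Fix a smooth cutoff $\zeta$ equal to $1$ on $\Omega'$. Let $N=1+\|A_u\|_{L^p}$, $\lambda=16C_0^2$ and $\delta=\ell/\lambda$. We have $S\lesssim N$, and $W\lesssim(N\ell)^{1/2}$ by Proposition~\ref{p:large}. So \eqref{eq:rec} shows that $\mu(\ell)=\ell^{-1/2}M(\ell)$ satisfies
\begin{align}\label{eq:iter}
\mu(\ell/\lambda)\le\tfrac12\mu(\ell)+CN^{1/2}\qquad\text{for }\ell\le\ell_0(\Omega',\Omega).
\end{align}
Since $|u|=1$, we have $\mu\lesssim1$ on $[\ell_0/\lambda,\ell_0]$. Iteration gives $\mu\lesssim N^{1/2}$ on $(0,\ell_0]$. This is the desired estimate for $|h|\le\ell_0$, and it is trivial for larger $h$. \qed

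\section{Zero-energy states and the case $p>2$}\label{s:zero}

A Killing field is an affine vector field with skew-symmetric gradient. Let $\mathcal K$ be the set of maps $k=V/|V|$, where $V\not\equiv0$ is a Killing field. If $V$ is not constant, normalize the operator norm of $\nabla V$ to be $1$. Then $\nabla V$ acts as a rotation on some invariant plane, so there is an affine subspace $\Pi$ of codimension two with
\begin{align}\label{eq:killing}
|V|\ge\dist(\cdot,\Pi),\qquad|\nabla k|\lesssim1/|V| .
\end{align}
In particular $k\in W^{1,1}_\loc$, and $A_k=P_k(\sym\nabla V)P_k/|V|=0$.

We use the following theorem of Jabin, Otto and Perthame \cite{JOP}. If $w\colon\R^2\to\Sp^1$ satisfies $\xi\cdot\nabla\one_{w\cdot\xi>0}=0$ for almost every $\xi\in\Sp^1$, then $w$ is constant or equal to a vortex $\pm(x-x_0)^\perp/|x-x_0|$. This is the case $n=2$ of the next lemma.

\begin{lemma}\label{l:liou}
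If $u\in\X^2(\R^n)$ and $A_u=0$, then $u\in\mathcal K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:slice} and Fubini's theorem, the planar result applies on almost every affine plane. On such a plane, the projection of $u$ equals $\chi V'$, where $\chi>0$ and $V'$ is a planar Killing field. Since $V'(x)\cdot(y-x)=V'(y)\cdot(y-x)$, the quotient
\begin{align*}
r(x,y)=\frac{u(y)\cdot(y-x)}{u(x)\cdot(y-x)}
\end{align*}
equals $\chi(y)/\chi(x)$ there. Three points are always coplanar, so $r>0$ and $r(x,y)r(y,z)=r(x,z)$ for almost every triple.

Fix a generic $z$ and put $V(x)=r(x,z)u(x)$. Then $(V(x)-V(y))\cdot(x-y)=0$ for almost every $(x,y)$. Using $n+1$ generic values of $y$ and subtracting the resulting identities, we see that $V$ is affine. The same relation shows that its gradient is skew-symmetric.
\end{proof}

\begin{corollary}\label{c:close}
For every $\nu>0$ there is $R\ge4$ with the following property. If $u\in\X^2(B_{R\ell})$ and $\int_{B_{R\ell}}|A_u|^2\le\ell^{n-2}/R$, then $\int_{B_{4\ell}}|u-k|^2\le\nu\ell^n$ for some $k\in\mathcal K$. If $u\in H^1$ and $G_u$ satisfies the same bound, then $k$ can be chosen constant.
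\end{corollary}

\begin{proof}
Scale to $\ell=1$, and consider counterexamples with $R\to\infty$. By Theorem~\ref{t:reg} with $p=2$, a subsequence converges in $L^2_\loc(\R^n)$. Its limit $k=V/|V|$ lies in $\mathcal K$ by Lemma~\ref{l:liou}. This proves the first assertion.

In the second case, \eqref{eq:sigma} gives $\dv\dv(k\otimes k)=0$. A direct computation gives $\dv(k\otimes k)=-\nabla\log|V|$. So $\log|V|$ is harmonic and bounded above by $C+\log(1+|x|)$. It is therefore constant, and so is $k$.
\end{proof}

We call a ball $B_\ell(x)$ \emph{flat} if $\int_{B_{4\ell}(x)}|u-e|^2\le\nu_0\ell^n$ for some $e\in\Sp$.

\begin{lemma}\label{l:flat}
If $\nu_0=\nu_0(n)$ is small enough, $u\in\X^2(B_{4\ell})$ and $B_\ell$ is flat, then
\begin{align*}
|Z_\ell\cap B_\ell|\lesssim\ell\int_{B_{3\ell}}|A_u|\,\one_{|u-u_\ell|>\kappa/16}\,dx .
\end{align*}
\end{lemma}

\begin{proof}
Scale to $\ell=1$. For small $\nu_0$ we have $|u_1-e|\le\kappa/16$ on $B_3$. Let
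\begin{align*}
F=B_3\cap\{|u-e|>\kappa/8\},\qquad\Xi=\{\xi\in\Sp:\xi\cdot e<-\kappa/8\},\qquad\chi(x,\xi)=\one_{u(x)\cdot\xi>0}.
\end{align*}
If $(x,\xi)\in B_3\times\Xi$ and $u(x)\cdot\xi\ge0$, then $x\in F$. By \eqref{eq:kin}, $\xi\cdot\nabla_x\chi$ is thus a measure of mass $\lesssim\int_F|A_u|$ on $B_3\times\Xi$. Integrating it along lines gives
\begin{align*}
\int_{B_1\times\Xi}\operatorname*{ess\,sup}_{0<t<2}|\chi(x+t\xi,\xi)-\chi(x,\xi)|\,dx\,d\xi\lesssim\int_F|A_u| .
\end{align*}
Let $x\in Z_1\cap B_1$, so that $|u(x)-e|>\kappa/2$. The cap of radius $\kappa/8$ around $(u(x)-e)/|u(x)-e|$ lies in $\Xi$, and $\chi(x,\cdot)=1$ on it. The directions $\xi$ with $x+t\xi\in F$ for almost every $t\in(1,2)$ have measure at most $|F|\lesssim\nu_0$. For small $\nu_0$, the integrand above therefore equals $1$ on half of the cap. Hence $|Z_1\cap B_1|\lesssim\int_F|A_u|$. Finally, $|u-u_1|>\kappa/16$ on $F$.
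\end{proof}

By \emph{grid balls} we mean the balls $B_\ell(x)$ with $x\in(\ell/\sqrt n)\mathbb Z^n$. They cover $\R^n$, and their dilates by any fixed factor have bounded overlap.

\begin{proof}[Proof of Theorem~\ref{t:reg} for $p>2$]
Let $N=1+\|G_u\|_{L^p}$, and take $\zeta,\lambda,\delta$ as in \S\ref{ss:proof}. Cover $\supp\bar\zeta$ by grid balls. By Corollary~\ref{c:close} with $\nu=\nu_0$ and H\"older's inequality, a ball which is not flat satisfies $\ell^n\lesssim\ell^p\int_{B_{R\ell}}|G_u|^p$. These balls have total volume $\lesssim(N\ell)^p$.

On the flat balls we use Lemma~\ref{l:flat}, noting that $\sup_{B_\ell}\bar\zeta\le\zeta+C\ell$ on $B_{3\ell}$. This gives
\begin{align*}
W^q&\lesssim(N\ell)^p+\ell\int|A_u|\big((\zeta+\ell)|u-u_\ell|\big)^{q-2}\\
&\lesssim(N\ell)^p+N\ell\,(M(\ell)+\ell)^{q-2},
\end{align*}
where the integral is over a neighborhood of $\supp\zeta$. By Young's inequality, $W\le\lambda^{-1}M(\ell)+C(N\ell)^{1/2}$. Inserting this in \eqref{eq:rec} gives \eqref{eq:iter} again, and we conclude as before.
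\end{proof}

\section{Regularity up to the boundary}\label{s:bdry}

We first treat Burgers' equation in a half-plane. We use a one-sided version of the K\'arm\'an--Howarth--Monin identity of \cite{GJO}.

\begin{lemma}\label{l:burg}
Let $1<p<2$ and $q=2p$. Let $v\in H^1(\R\times(0,\infty);[0,1])$ have bounded support, and set $f=\partial_tv+v\partial_xv$ and $F=\|f\|_{L^p}$. Then $\|D^zv\|_{L^q}^q\lesssim(|z|F)^p$ for all $z\in\R\times[0,\infty)$.
\end{lemma}

\begin{proof}
For $h>0$ let $d=v(x+h,t)-v(x,t)$, with positive and negative parts $d_\pm$. Set $r=q-1$,
\begin{align*}
Y_\pm(h)=\iint d_\pm^q\,dx\,dt,\qquad b_\pm(h)=\int d_\pm(x,0)^r\,dx,\qquad\overline b_\pm(h)=\Big(\frac1h\int_0^hb_\pm\Big)^{1/r}.
\end{align*}
We have $\partial_td+v\partial_xd+d\,\partial_hd=f(x+h,t)-f(x,t)$ and $\partial_xv=\partial_hd-\partial_xd$. Multiplying the first equation by the derivative of $d\mapsto d_\pm^r$ and integrating by parts, we get
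\begin{align}\label{eq:khm}
\Big|\pm\frac{q-2}qY_\pm'-b_\pm\Big|\lesssim FY_\pm^{1-1/p}.
\end{align}
With the minus sign, the boundary term has the favorable sign. Hence $Y_-\lesssim(hF)^p$ and $\overline b_-^{\,r}\lesssim h^{p-1}F^p$.

An increment of step $2h$ is the sum of two increments of step $h$. The sum of their positive parts is thus at most its positive part plus their negative parts. Taking $L^r$ norms, we find
\begin{align*}
2^{1/r}\,\overline b_+(h)\le\overline b_+(2h)+2\,\overline b_-(h).
\end{align*}
Since $\overline b_+$ is bounded and $p<2$, iteration gives
\begin{align*}
\overline b_+(h)\lesssim\sum_{j\ge0}2^{-j/r}\,\overline b_-(2^jh)\lesssim(h^{p-1}F^p)^{1/r}.
\end{align*}
Now \eqref{eq:khm} with the plus sign yields $Y_+\lesssim(hF)^p$. This settles increments in $x$.

Let a subscript $h$ denote mollification in $x$ at scale $h$. We have shown that $\|v-v_h\|_{L^q}+h\|\partial_x(v^2)_h\|_{L^q}\lesssim(hF)^{1/2}$. The equation and the bounds $0\le v\le1$ give
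\begin{align*}
|v_h(t+h)-v_h(t)|\le\Big(\int_t^{t+h}|f_h|\Big)^{1/2}+\int_t^{t+h}|\partial_x(v^2)_h| .
\end{align*}
The right-hand side has $L^q$ norm $\lesssim(hF)^{1/2}$, which settles increments in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bdry}]
Let $p<2$ and $q=2p$. The space $B^{1/2}_{q,\infty}$ is stable under localization, diffeomorphisms and Lipschitz compositions. By Theorem~\ref{t:reg} and \eqref{eq:pull}, it is enough to estimate $u$ in the half-disc $B_1^+=B_1\cap\{x_2>0\}$ in terms of $N=1+\|\dv u\|_{L^p(B_2^+)}$.

Write $u=e^{-i\theta}$ with $\theta\in H^1(B_2^+)$, see \cite{BM}. Up to a rotation, $\nabla\theta$ equals $\dv(u\otimes u)-2u\dv u$. By Ne\v cas' inequality $\|\theta-\fint\theta\|_{L^p}\lesssim\|\nabla\theta\|_{W^{-1,p}}$ \cite{Nec}, we may choose the lifting so that $\|\theta\|_{L^1}\lesssim N$.

Cut $\R\setminus(\frac\pi2+\pi\mathbb Z)$ into intervals $\mathcal J$ at the points where $|\tan|\in\{0,1,2,4,\dots\}$. Let $\theta_{\mathcal J}$ be the point of $\overline{\mathcal J}$ nearest to $\theta$. Every interval of length $a\le1$ meets some $\mathcal J$ in a length $\gtrsim a$, so
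\begin{align}\label{eq:sumJ}
|D^hu|^q\lesssim\sum_{\mathcal J}|D^h\theta_{\mathcal J}|^q .
\end{align}
By the symmetry $(x_1,\theta)\mapsto(-x_1,-\theta)$, it suffices to treat $\mathcal J\subset[0,\infty)$. Write $\tan\overline{\mathcal J}=[s,s+m]$. Then $m\ge1$, $|s|\le2m$ and $|\cos|\approx1/m$ on $\mathcal J$. Take $\zeta\in C_c^1(B_2;[0,1])$ equal to $1$ on $B_1$, and set
\begin{align*}
v=\min\Big(\frac{\tan\theta_{\mathcal J}-s}m,\zeta\Big),\qquad x=x_1-sx_2,\qquad t=mx_2 .
\end{align*}
Since $-\dv u=\sin\theta\,\partial_1\theta+\cos\theta\,\partial_2\theta$, the chain rule gives
\begin{align*}
|\partial_tv+v\partial_xv|\lesssim m|\dv u|\one_{\theta\in\mathcal J}+\one_{\theta>\inf\mathcal J}.
\end{align*}
An increment $h$ has length $\lesssim m|h|$ in the variables $(x,t)$, and $|D^h\theta_{\mathcal J}|\lesssim|D^hv|/m$ within $B_1^+$. Lemma~\ref{l:burg} therefore implies
\begin{align*}
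\int_{B_1^+\cap(B_1^+-h)}|D^h\theta_{\mathcal J}|^q\lesssim|h|^p\Big(\int_{\{\theta\in\mathcal J\}}|\dv u|^p+m^{-p}|\{\theta>\inf\mathcal J\}|\Big).
\end{align*}
The numbers $m^{-p}$ have a bounded sum over each period. So the sum over $\mathcal J$ is $\lesssim|h|^p(N^p+\|\theta\|_{L^1})$, and \eqref{eq:sumJ} gives the estimate.

For the negative part, let $\Omega\subset\{x_2>0\}$ have a boundary segment on $\{x_2=0\}$. Take points $y_1,\dots,y_m$ inside that segment. Let $\vartheta_j\in(0,\pi)$ be the polar angle about $y_j-(0,t)$, with $t>0$. The map $ie^{i\vartheta_j}$ is smooth and divergence-free. As $t\to0$ it converges to a half vortex, which contributes $\gtrsim|h|^2$ to $\int|D^hu|^{2p}$ for small $h$. This excludes $p>2$.

For $p=2$, recall that points have zero capacity. Choose Lipschitz functions $c_j$ with disjoint supports and values in $[0,\pi]$, equal to $\pi$ near $y_j$, with $\sum_j\int|\nabla c_j|^2\le1$. Then $u=i\exp(i\sum_j\min(\vartheta_j,c_j))$ is Lipschitz and $\|\dv u\|_{L^2}\le1$. Its limit as $t\to0$ has $m$ half vortices, so $\liminf_{h\to0}|h|^{-2}\int|D^hu|^4\gtrsim m$. Since $m$ is arbitrary, no uniform estimate holds.
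\end{proof}

\section{Recovery sequences}\label{s:rec}

As in \cite{BGLS}, we mollify, project onto the sphere, and use a commutator estimate in the spirit of \cite{CET,DLI}. Because of vortex lines, the resulting error need not tend to zero. We show that it concentrates on a few balls, where $u$ is close to $\mathcal K$, and we replace the mollified map there.

Let $n\ge3$, $u\in\X^2(U)$, $A=A_u$ and $\omega\Subset\omega'\Subset U$. Constants may now depend on $u$. We fix $\lambda\ge2$, set $\delta=\ell/\lambda$, and let $\ell\to0$; constants in $\lesssim$ do not depend on $\lambda$. Denote by $x_i$ the centers of the grid balls which meet $\omega'$ and are not flat. Let $\Sigma=\bigcup_iB_{3\ell}(x_i)$.

\begin{lemma}\label{l:conc}
There are $\lesssim\ell^{2-n}$ points $x_i$. Moreover there are $k_i\in\mathcal K$ such that
\begin{align}\label{eq:conc}
\sum_i\int_{B_{4\ell}(x_i)}|u-k_i|^2=o(\ell^2),\qquad\sup_{|z|\le\delta}\frac1{\delta^2}\int_{\omega\setminus\Sigma}|D^zu|^4\lesssim\lambda^{-2}+o(1).
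\end{align}
\end{lemma}

\begin{proof}
A ball which is not flat satisfies $\fint_{B_{8\ell}}\int_{B_{4\ell}(x_i)}|D^zu|^4\,dx\,dz\gtrsim\ell^n$. So the count follows from Theorem~\ref{t:reg}.

Given $\nu$, take $R$ from Corollary~\ref{c:close}. The union of the balls $B_{R\ell}(x_i)$ has vanishing measure, so the integral of $|A|^2$ over it tends to $0$. The hypothesis of the corollary thus fails for only $o(\ell^{2-n})$ indices. With almost optimal choices of $k_i$, the sum in \eqref{eq:conc} is at most $C\nu\ell^2+o(\ell^2)$, and $\nu$ is arbitrary.

For the last claim, take $\zeta_0\in C_c^1(\omega';[0,1])$ equal to $1$ on $\omega$. Apply Lemma~\ref{l:small} with $p=2$ and
\begin{align*}
\zeta=\zeta_0\min\Big(1,\ell^{-1}\dist\big(\cdot,\textstyle\bigcup_iB_{2\ell}(x_i)\big)\Big).
\end{align*}
Since $|\Sigma|\lesssim\ell^2$, we have $\|\nabla\zeta\|_{L^4}\lesssim\ell^{-1/2}$. Theorem~\ref{t:reg} then gives $M(\ell)\lesssim\ell^{1/2}$. Also $S\to0$, because $d_z$ is bounded and tends to $0$ in measure, uniformly in $z$. The set $\{\bar\zeta\ne0\}$ is covered by flat grid balls, so Lemma~\ref{l:flat} gives
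\begin{align*}
W^4\lesssim\ell\int_{\omega'}|A||u-u_\ell|^3\le\ell\,\big\||A||u-u_\ell|\big\|_{L^2(\omega')}\|u-u_\ell\|^2_{L^4(\omega')}=o(\ell^2).
\end{align*}
By \eqref{eq:rec}, $M(\delta)\lesssim(\lambda^{-1/2}+o(1))\delta^{1/2}$. This proves the claim, since $\zeta=1$ on $\omega\setminus\Sigma$.
\end{proof}

We also need the averaging argument of \cite{HKL88}, in the following form.

\begin{lemma}\label{l:proj}
Let $n\ge3$ and $v\in H^1(\omega;\R^n)$. There is $\hat v\in H^1(\omega;\Sp)$ such that $\hat v=v/|v|$ on $\{|v|\ge\frac12\}$ and $\int_{\{|v|<1/2\}}|\nabla\hat v|^2\lesssim\int_{\{|v|<1/2\}}|\nabla v|^2$.
\end{lemma}

\begin{proof}
Let $\phi$ be a cutoff equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $y\in B_{1/8}$ put $v^y=v-\phi(|v|)y$. Since $n\ge3$, we have $\fint|v^y|^{-2}dy\lesssim1$ pointwise. By Fubini's theorem, $\hat v=v^y/|v^y|$ works for some $y$.
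\end{proof}

\begin{proposition}\label{p:dens}
There are $u_j\in H^1(\omega;\Sp)$ with $u_j\to u$ and $A_{u_j}\to A_u$ in $L^2(\omega)$. If $u\in H^1(O)$ for an open set $O\subset U$, we can also ensure that $u_j\to u$ in $H^1_\loc(O\cap\omega)$.
\end{proposition}

\begin{proof}
Discard the points $x_i$ with $B_{4\ell}(x_i)\subset O$. Then \eqref{eq:conc} remains true for the smaller set $\Sigma$. Indeed, the discarded balls have vanishing total measure, and each satisfies $\delta^{-2}\int_{B_{3\ell}}|D^zu|^4\lesssim\int_{B_{4\ell}}|\nabla u|^2$.

\medskip\noindent\emph{Step 1: Replacement in $\Sigma$.}
Let $\zeta_i$ be a cutoff equal to $1$ on $B_{3\ell}(x_i)$ and to $0$ outside $B_{3\ell+\delta}(x_i)$, with $|\nabla\zeta_i|\le1/\delta$. Let $T$ be the union of the shells between these two balls, and $T_i=T\cap B_{3\ell+\delta}(x_i)$.

Write $k_i=V_i/|V_i|$ as in \eqref{eq:killing}, and let $r_i=\dist(\cdot,\Pi_i)$. Put $k_i'=(V_i+y_i)/|V_i+y_i|$ with $y_i\in B_\delta$. Since $n\ge3$, we have $\fint_{B_\delta}|V_i+y|^{-2}dy\lesssim(\delta+r_i)^{-2}$. So we can choose $y_i$ such that
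\begin{align*}
k_i'\in H^1_\loc,\qquad\int_{T_i}|\nabla k_i'|^2\lesssim\int_{T_i}(\delta+r_i)^{-2}.
\end{align*}
If $k_i$ is constant, take $k_i'=k_i$ and any $\Pi_i$. In all cases $A_{k_i'}=0$, and
\begin{align*}
|k_i'-(k_i)_\delta|+\delta|\nabla(k_i)_\delta|\lesssim\frac\delta{\delta+r_i}.
\end{align*}
Define
\begin{align*}
v=u_\delta+\sum_i\Big(\zeta_i\prod_{j<i}(1-\zeta_j)\Big)(k_i'-u_\delta).
\end{align*}
Then $v=u_\delta$ outside $\Sigma\cup T$, and at each point of $\Sigma\setminus T$ the map $v$ equals one of the $k_i'$.

Each $T_i$ meets a bounded number of shells. The sections of a shell parallel to $\Pi_i$ have $(n-2)$-dimensional measure $\lesssim\ell^{n-3}\sqrt{\ell\delta}$. Integrating in the two remaining variables gives $\int_{T_i}(\delta+r_i)^{-2}\lesssim\ell^{n-2}\lambda^{-1/2}\log\lambda$. By bounded overlap and Lemma~\ref{l:conc},
\begin{align}\label{eq:shell}
\int_T|\nabla v|^2&\lesssim\sum_i\int_{T_i}(\delta+r_i)^{-2}+\frac1{\delta^2}\sum_i\int_{B_{4\ell}(x_i)}|u-k_i|^2\nonumber\\
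&\lesssim\lambda^{-1/2}\log\lambda+o(1).
\end{align}

\noindent\emph{Step 2: The commutator.}
Let $a=(\fint_{B_\delta}|D^zu|^4dz)^{1/4}$. Then $|u-u_\delta|+\delta|\nabla u_\delta|\lesssim a$. Where $|u_\delta|<\frac12$ we have $a\gtrsim1$, and hence
\begin{align}\label{eq:badset}
|\nabla u_\delta|^2\lesssim a^4/\delta^2 .
\end{align}
At a point $x$ with $|u_\delta|\ge\frac12$, let $e=u_\delta(x)/|u_\delta(x)|$ and $A^*(x)=(\fint_{B_\delta(x)}|A|^2)^{1/2}$. If $\mathsf M$ is symmetric with $\mathsf Me=0$ and $|\mathsf M|=1$, then $|\mathsf Mu\cdot u|\le|u-e|^2$. Mollifying \eqref{eq:quad}, we obtain at $x$
\begin{align*}
|\mathsf M:(\nabla u_\delta-A_\delta)|\lesssim a^2/\delta+a^2A^* .
\end{align*}
Since $A_{u_\delta/|u_\delta|}=|u_\delta|^{-1}P_e(\sym\nabla u_\delta)P_e$, it follows that
\begin{align}\label{eq:comm}
|A_{u_\delta/|u_\delta|}-A|\lesssim a^2/\delta+|A_\delta-A|+a(|A|+A^*).
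\end{align}
The last two terms tend to $0$ in $L^2(\omega)$, because $a\to0$ boundedly in measure and $A^*\to|A|$ in $L^2(\omega)$.

\medskip\noindent\emph{Step 3: Conclusion.}
Take $\hat v$ from Lemma~\ref{l:proj}. The set $\Sigma\cup T\cup\{|v|<\frac12\}$ has vanishing measure, so the integral of $|A|^2$ over it tends to $0$, and $\hat v\to u$ in $L^2(\omega)$. We have $A_{\hat v}=0$ on $\Sigma\setminus T$. Using \eqref{eq:shell} on $T$, and \eqref{eq:conc}, \eqref{eq:badset}, \eqref{eq:comm} elsewhere, we get
\begin{align*}
\limsup_{\ell\to0}\Big(\int_\omega|A_{\hat v}-A|^2+\int_{\omega\cap\{|v|<1/2\}}|\nabla\hat v|^2\Big)\lesssim\lambda^{-1/2}\log\lambda .
\end{align*}
On a compact subset of $O\cap\omega$ we have $v=u_\delta$ for small $\ell$, and $u_\delta\to u$ in $H^1$. So the same bound holds for $\int|\nabla\hat v-\nabla u|^2$ on that subset. Let $\lambda\to\infty$ and take a diagonal sequence.
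\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gamma}]
Let $E_\e(u_\e)\le C$. By \eqref{eq:3D} and $\int_\Omega\sigma(u_\e)=\int_\Omega\sigma(u_0)$, the fields $G_{u_\e}$ are bounded in $L^2(U)$. Theorem~\ref{t:reg}, applied in $U$, gives the bound in $B^{1/2}_{4,\infty}(\Omega)$ and hence compactness in $L^2$. Any limit $u$ lies in $\X^2(U)$, and $A_{u_\e}\rightharpoonup A_u$. Moreover
\begin{align*}
Q(A_u)=(K_1-K_2)(\tr A_u)^2+2K_2\big|A_u-\tfrac12(\tr A_u)P_u\big|^2,
\end{align*}
and both quantities being squared converge weakly in $L^2$. Since $E_\e\ge E_0$ by \eqref{eq:E0H1}, this gives $\liminf E_\e(u_\e)\ge E_0(u)$ when $K_1\ge K_2$.

Conversely, let $E_0(u)<\infty$. Take $u_j$ from Proposition~\ref{p:dens}, with $\omega\supset\overline\Omega$ and $O=U\setminus\overline\Omega$. It remains to restore the boundary values. Let $d$ be the signed distance to $\partial\Omega$, positive outside. Let $\Psi_t(x)=x+tX(x)$, where $X\in C_c^\infty$ equals $\nabla d$ near $\partial\Omega$. By \eqref{eq:pull},
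\begin{align*}
|A_{\Psi_t^*u_j}-A_{u_j}\circ\Psi_t|\lesssim t\,(1+|A_{u_j}|\circ\Psi_t).
\end{align*}
The map $\Psi_t$ sends the layer $\Omega_t=\{-t/2<d<0\}$ into a compact subset of $O\cap\omega$. So $\Psi_t^*u_j\to\Psi_t^*u_0$ in $H^1(\Omega_t)$. Set $v=(1-\phi)\Psi_t^*u_j+\phi u_0$, where $\phi=0$ on $\{d\le-t/2\}$, $\phi=1$ on $\{d\ge-t/4\}$ and $|\nabla\phi|\lesssim1/t$. Then
\begin{align*}
\limsup_{j\to\infty}\int_{\Omega_t}|\nabla v|^2&\lesssim\int_{\Omega_t}|\nabla\Psi_t^*u_0|^2+|\nabla u_0|^2+t^{-2}|\Psi_t^*u_0-u_0|^2\\
&\lesssim\int_{\{|d|<t\}}(1+|\nabla u_0|^2),
\end{align*}
which tends to $0$ with $t$. Apply Lemma~\ref{l:proj} to $v$, then let $j\to\infty$ and $t\to0$. This produces $\tilde u_j\in H^1(U;\Sp^2)$, equal to $u_0$ outside $\Omega$, with $\tilde u_j\to u$ and $A_{\tilde u_j}\to A_u$ in $L^2(\Omega)$. Hence $E_0(\tilde u_j)\to E_0(u)$. Finally, take $u_\e=\tilde u_{j(\e)}$, with $j(\e)\to\infty$ so slowly that $\e\int|\nabla u_\e|^2\to0$.
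\end{proof}

\appendix
\section{Optimality and vortex lines}\label{a:ex}

\paragraph{The exponents.}
The maps $u=(\sin\theta(x_2),\cos\theta(x_2),0,\dots,0)$ satisfy $|G_u|\le|\theta\theta'|$. Let $h=(0,t,0,\dots,0)$. For $\theta=t^{1/2}\sin(x_2/t)$, the field $G_u$ is bounded and $\|D^hu\|_{L^1}\approx t^{1/2}$. So the order $1/2$ cannot be raised. For $\theta=t^{\frac12-\frac1{2p}}\phi(x_2/t)$ with $0\ne\phi\in C_c^\infty(0,1)$, the field $G_u$ is bounded in $L^p$ and $\|D^hu\|_{L^r}\approx t^{\frac12-\frac1{2p}+\frac1r}$. So $2p$ cannot be raised.

For $n\ge3$, consider the smooth maps $V/|V|$ with $V=(-x_2,x_1,t,0,\dots,0)$. They have $A=0$, so $G$ is bounded in $L^2_\loc$ by \eqref{eq:sigma}. As $t\to0$ they converge to a vortex, for which $\int_{B_1}|D^hu|^{2p}\gtrsim h_1^2+h_2^2$ when $h$ is small. The vortex is thus not in $B^{1/2}_{4,r}$ for any $r<\infty$. It also shows that $A_u$ cannot replace $G_u$ in \eqref{eq:reg} when $p>2$.

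\paragraph{The cost of a vortex line.}
The cores used here and below are variants of the escaped disclinations of \cite{CK}. Let $\Omega=B_2\subset\R^3$, with cylindrical coordinates $(r,\vartheta,x_3)$. Put $\rho=(|x_3|-1)_+$. Let $\phi\in C_c^\infty(\Omega;[0,1])$ equal $1$ near the segment $\{r=0,\,|x_3|\le1\}$. Set
\begin{align*}
V^t=(-x_2,x_1,\rho+t\phi),\qquad u^t=V^t/|V^t| .
\end{align*}
Take $u^1$ as boundary datum, and let $u=u^0$. This map equals the vortex $e_\vartheta$ for $|x_3|<1$.

We have $|A_{u^t}|\le(|\rho'|+t|\nabla\phi|)/|V^0|$, and $1/|V^0|$ is square integrable on $\Omega\cap\{|x_3|>1\}$. So $A_{u^t}\to A_u$ in $L^2$ by dominated convergence, and $E_0(u^t)\to E_0(u)$. Near the segment, the twist of $u^t$ is $2(\rho+t)/(r^2+(\rho+t)^2)$. For $|x_3|>1$ it is dominated by $2/|V^0|$. For $|x_3|<1$ its square concentrates on the axis, with mass $4\pi$ per cross-section. Applying \eqref{eq:E0H1} to $u^t$, we find
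\begin{align*}
E_0(u)=\int_\Omega K_1(\dv u)^2+K_2(u\cdot\curl u)^2\,dx+2\cdot4\pi K_2,
\end{align*}
where $2$ is the length of the segment.

\paragraph{The condition $K_1\ge K_2$.}
Let $K_1<K_2$. We replace the core by a twist-free one, modelled on Reeb's foliation. Define $v\colon\R^2\to\Sp^2$ by
\begin{align*}
v=F(r)e_r+\sqrt{1-F^2}\,e_3\ \text{ for }r\le1,\qquad v=F(r)e_r+\sqrt{1-F^2}\,e_\vartheta\ \text{ for }r\ge1 .
\end{align*}
For $F=\min(r,1/r)$ we have $\int_{\R^2}(\dv v)^2=4\pi$. Flatten $F$ near $r=1$ and cut it off at a large radius. Then $v$ is Lipschitz and equals $e_\vartheta$ for large $r$, while this integral changes as little as we wish. The twist of $v$ vanishes, and $\int_{\R^2}\sigma(v)=2\int\det\nabla(v_1,v_2)=2\pi$. Therefore
\begin{align*}
\int_{\R^2}Q(A_v)=K_1\int_{\R^2}(\dv v)^2-4\pi K_2<0 .
\end{align*}
Let $v^t(x)=v\big((x_1,x_2)/(t(1-|x_3|))\big)$ for $|x_3|<1$, and $v^t=u$ elsewhere. This map differs from $u$ only in a thin double cone, on which $A_u=0$ and $\int|\partial_3v^t|^2=O(t^2)$. Hence $v^t\to u$, and
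\begin{align*}
E_0(v^t)\to E_0(u)+2\int_{\R^2}Q(A_v)<E_0(u).
\end{align*}
So $E_0$ is not lower semicontinuous, and cannot be a $\Gamma$-limit.

\end{document}
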